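\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}^d}
\def\e{\varepsilon}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\by{\mathbf{y}}
\def\bz{\mathbf{z}}
\def\be{\mathbf{e}}
\def\bd{\mathbf{d}}
\def\bb{\mathbf{b}}
\def\bff{\mathbf{f}}
\def\bU{\mathbf{U}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\slip}{slip}

\begin{document}

\title{Convergence Rates for the Direct-Forcing\\ Immersed Boundary Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Uhlmann's direct-forcing immersed boundary method converges for rigid balls moving freely in a Navier--Stokes fluid, in a periodic box of dimension two or three. The scheme is fully discrete, and the width of its delta function is proportional to the mesh size $h$. For Lipschitz solutions and time steps of size $O(h^2)$, the error is $O(h)$ for the particle paths and for the velocity in space-time $L^2$, and $O(\sqrt h)$ for the velocity gradient. With markers throughout the particles, the limit is the fluid--rigid body system. With markers on the surfaces only, the limit describes fluid-filled shells, and we determine exactly when the two limits agree. The proof combines a divergence-free boundary layer corrector, an energy inequality for the splitting, and a duality argument.

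\medskip
\noindent{\it MR (2020) Subject Classification}: 65M12; 65M15; 65M85; 76D05; 76T20.
\end{abstract}

\section{Introduction}\label{section-1}

We study the direct-forcing immersed boundary method for rigid particles carried by an incompressible viscous fluid. The fluid has density $1$ and viscosity $\nu>0$, and lies in the torus $\T=\R^d/\mathbb Z^d$, $d=2$ or $3$. It contains finitely many homogeneous balls with radii $r_i$, densities $\rho_i>1$, and centers $a_i(t)$.

Let $\mathcal R$ be the space of families $\zeta=(\zeta_i)$ of rigid fields $\zeta_i(y)=V_i+\Omega_iy$, where $\Omega_i$ is skew-symmetric. For pairs $\bv=(v,\zeta)$ in $\mathcal H=L^2(\T;\R^d)\times\mathcal R$ we use the inner product
$$
(\bv,\widehat\bv)=\int_{\T}v\cdot\widehat v\,dx+\sum_i(\rho_i-1)\int_{|y|<r_i}\zeta_i\cdot\widehat\zeta_i\,dy
$$
and its norm $\|\cdot\|$. Let $S_i=\{|y|=r_i\}$. We take either $K_i=\{|y|\le r_i\}$ for all $i$ (the {\it volume case}) or $K_i=S_i$ for all $i$ (the {\it surface case}). Given centers $X=(X_i)$, put
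$$
\cV(X)=\big\{(v,\zeta)\in H^1(\T;\R^d)\times\mathcal R:\ \dv v=0,\ \ v(X_i+\cdot)=\zeta_i\text{ on }K_i\big\}.
$$
The unknowns are $a(t)$ and $\bu(t)=(u(t),\xi(t))\in\cV(a(t))$, with $\xi_i=V_i+\Omega_iy$. For a.e.\ $t$ they satisfy
\begin{equation}\label{NS}
\left\{
\aligned
&(\partial_t\bu,\bw)+(u\cdot\nabla u,w)+\nu(\nabla u,\nabla w)=(\bff,\bw)\quad\text{ for all }\bw\in\cV(a(t)),\\
&a_i'=V_i.
\endaligned
\right.
\end{equation}
Here $\bff=(f,g)$, where $f$ is a given Lipschitz force on $\T\times[0,T]$ and the constant $g\in\mathcal R$ represents gravity. In the volume case \eqref{NS} is the usual weak form of the Navier--Stokes equations with the no-slip condition, coupled to Newton's laws for solid balls. In the surface case it describes rigid shells, filled with the same fluid, that carry the excess mass and inertia of the balls.

We call a solution {\it regular} if $u$ is Lipschitz on $\T\times[0,T]$, $\xi$ is Lipschitz, and for some $r_0>0$ the balls $B(a_i(t),r_i+4r_0)$ are embedded and disjoint for all $t$. A configuration $X$ is then called {\it admissible} if the balls $B(X_i,r_i+3r_0)$ are disjoint.

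To describe the scheme, let $1/h$ be an integer. Pressures are defined on $h\mathbb Z^d$, and the velocity component $v_\alpha$ on $h(\mathbb Z^d+e_\alpha/2)$. Every grid function is identified with the function that is constant on the cubes of side $h$ centered at its nodes. Let $D_\alpha$ and $M_\alpha$ be the difference quotient and the mean formed from the values at $x\pm he_\alpha/2$. The operators $\nabla_h$, $\dv_h$, $\Delta_h$ are built from the $D_\alpha$, and the convection term is
$$
\cN(v)_\alpha=\sum_\beta D_\beta\big(M_\alpha v_\beta\,M_\beta v_\alpha\big).
$$

Particle $i$ carries markers at the points $X_i+y_l$, with weights $\Delta V_l>0$. Vector functions on the markers have the inner product $\langle F,G\rangle=\sum_l\Delta V_l\,F_l\cdot G_l$ and the norm $|F|$. Let $\delta_h$ be bounded by $Ch^{-d}$ and supported in $B(0,Ch)$, with
\begin{equation}\label{moments}
\sum_{x\in h\mathbb Z^d}h^d\delta_h(x-y)=1,\qquad \sum_{x\in h\mathbb Z^d}(x-y)\delta_h(x-y)=0\qquad\text{ for all }y.
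\end{equation}
The kernels of \cite{Peskin,RPB} have these properties. For a marker $l$ of particle $i$, define
$$
(J_Xv)_{l,\alpha}=\sum_xh^d\delta_h(x-X_i-y_l)v_\alpha(x),\qquad (Z\zeta)_l=\zeta_i(y_l).
$$
The adjoint $J_X^*$ spreads forces to the grid. The adjoint $Z^*$ gives the total force and torque on each particle, divided by its excess mass and inertia. We assume that, for constants $c_0$ and $\sigma$ independent of $h$, the markers of particle $i$ lie within distance $c_0h$ of $K_i$, and
\begin{equation}\label{markers}
\sum_{|y_l-y|\le c_0h}\Delta V_l\ge c_0^{-1}h^d\ \text{ for }y\in K_i,\qquad \|J_X\|^2\le\sigma<1\ \text{ for admissible }X.
\end{equation}
The sum is over the markers of particle $i$. No lower bound on the marker spacing is imposed. The condition on $\sigma$ is discussed in Remark \ref{remark-sigma}.

Let $t_0=0$ and $t_{n+1}=t_n+\tau_n$. Fix the number $q\ge1$ of forcing iterations, and write
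$$
J=J_{X^n},\qquad Q=\sum_{j=0}^{q-1}(I-JJ^*)^j,\qquad A_n=-\nu\tau_n\Delta_h,\qquad L_n=I+\tfrac12A_n .
$$
Let $\cN^n=(1+\beta_n)\cN(u^n)-\beta_n\cN(u^{n-1})$, and let $f^n$ be the nodal values of $f(t_n)$. One step of the method is
\begin{equation}\label{scheme}
\left\{
\aligned
\widetilde u&=u^n+\tau_n\big(\nu\Delta_hu^n-\nabla_hp^n-\cN^n+f^n\big),\\
\tau_nF^n&=Q\big(Z\xi^\star-J\widetilde u\big),\\
L_n(u^*-u^n)&=\widetilde u-u^n+\tau_nJ^*F^n,\\
u^{n+1}&=u^*-\tau_n\nabla_h\phi,\qquad \dv_hu^{n+1}=0,\qquad p^{n+1}=p^n+L_n\phi,\\
\xi^{n+1}&=\xi^n+\tau_n(g-Z^*F^n),\qquad X_i^{n+1}=X_i^n+\tfrac12\tau_n(V_i^n+V_i^{n+1}).
\endaligned
\right.
\end{equation}
In the surface case the coupling may be explicit, $\xi^\star=\xi^n$, or implicit, $\xi^\star=\xi^{n+1}$. In the volume case we take it implicit, which adds one linear system of size $d(d+1)/2$ per particle. We allow two time discretizations.

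\begin{itemize}
\item[(RK)] The three-stage Runge--Kutta method: $\tau_n/\tau$ runs cyclically through $\frac8{15},\frac2{15},\frac13$, and $\beta_n$ through $0,\frac{17}8,\frac54$. Here we assume $q=1$, $\sigma\le3/5$, and $\nu\tau\le h^2/4$.
\item[(U)] Uniform steps: $\tau_n=\tau$, $\beta_0=0$, and $\beta_n=0$ (Euler) or $\beta_n=1/2$ (Adams--Bashforth) for $n\ge1$. Here $q$ and $\sigma<1$ are arbitrary, and $\tau\le\Lambda h^2$ for any fixed $\Lambda$.
\end{itemize}

The surface case with explicit coupling and (RK) is the algorithm of M.~Uhlmann \cite[(12), (14a), (14b), (15)]{Uhlmann}, with a prescribed body force. The choice $q>1$ is the multi-direct forcing of \cite{WFL}. For related schemes with interior markers see \cite{YS}. Our main result is the following.

\begin{thm}\label{main-theorem-1}
Let $(a,\bu)$ be a regular solution of \eqref{NS} on $[0,T]$. Assume \eqref{moments}, \eqref{markers}, and either {\rm(RK)} or {\rm(U)}. Let $X^0=a(0)$, $\xi^0=\xi(0)$, $\dv_hu^0=0$, $\|u^0-u(0)\|\le c_0h$, and $\|p^0\|\le c_0$. Then for $0<h<h_0$ the solution $\bu^n=(u^n,\xi^n)$, $X^n$ of \eqref{scheme} satisfies
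\begin{align}
\max_{t_n\le T}|X^n-a(t_n)|+\Big(\sum_{t_n\le T}\tau\|\bu^n-\bu(t_n)\|^2\Big)^{1/2}&\le Ch,\label{main-1}\\
\max_{t_n\le T}\|\bu^n-\bu(t_n)\|&\le Ch|\log h|^{1/2},\label{main-2}\\
\Big(\sum_{t_n\le T}\tau\|\nabla_hu^n-\nabla u(t_n)\|^2\Big)^{1/2}&\le C\sqrt h,\label{main-3}
\end{align}
where $C$ and $h_0>0$ do not depend on $h$ or $\tau$.
\end{thm}

The particle equation in \eqref{scheme} treats the fluid inside a ball as rigid. For surface markers this is an approximation, as is pointed out in \cite{Uhlmann}. The next theorem says exactly when its effect disappears under refinement.

\begin{thm}\label{main-theorem-2}
Suppose that $f$ does not depend on $x$, and that the volume and surface versions of \eqref{NS} have regular solutions on $[0,T]$ with the same initial data. Run the scheme with surface markers, as in Theorem \ref{main-theorem-1}. Then $\xi^n$ converges on $[0,T]$ to the velocities of the solid balls if and only if every solid ball has constant angular velocity.
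\end{thm}

The immersed boundary method is due to C.~Peskin \cite{Peskin}. Uhlmann combined its regularized delta function with the direct forcing of \cite{Fadlun}, and the resulting method and its descendants \cite{WFL,KF,Breugem} are standard tools for particle-resolved simulation. First-order accuracy is expected from computations and from truncation analysis in simple flows \cite{Breugem,PAW}. The slip at the markers and the stability of the particle update are examined in \cite{GF,SFKI}.

Convergence proofs have been available in more restricted situations. Y.~Mori \cite{Mori} treated the stationary Stokes equations with a given force on a given curve; see also \cite{LM,LPR}. A.~Milewski and C.~Peskin \cite{MP} treated a point particle moving in a two-dimensional Navier--Stokes fluid, with a delta function whose width stays fixed as $h\to0$. They note that convergence for the coupled problem with a singular force remains unproved. For the fluid--rigid body system there are error estimates for two-dimensional Lagrange--Galerkin methods \cite{SSTT,LT}, and a convergence theorem for a penalized continuous model \cite{BCM}. We know of no earlier convergence proof for the direct-forcing method, in which both the singular force and its location are unknown.

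There are three difficulties. First, $\nabla u$ jumps across the spheres, so the interpolated exact velocity violates the no-slip condition at the markers, and a plain cut-off would destroy incompressibility. We use a boundary layer corrector in which the normal component is written as a tangential divergence. It is a version of Kato's cut-off of a skew-symmetric potential \cite{Kato}. Normal boundary data are also expressed through tangential derivatives by Z.~Shen \cite{Shen}, to obtain a square-root energy bound in Darcy's law. Second, the computed particles are not at the exact positions. We move the exact solution to them by a change of variables, as in uniqueness proofs for fluid--solid systems \cite{GS}. Third, the forcing step and the projection step each spoil the constraint imposed by the other. We test the error equation with the forced velocity before projection, for which the unknown marker force has a good sign. This extends the usual energy argument for pressure-correction schemes \cite{GMS}.

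These steps give an error $O(\sqrt h)$, which is just too large for our bound on the explicit convection term in three dimensions. A duality argument with time weights, in the manner of \cite{LR}, improves the rate and closes an induction.

We do not treat walls, collisions, other shapes, densities $\rho_i\le1$, or the variants in \cite{Uhlmann,KF,Breugem} that compute the interior angular momentum by quadrature. The existence of a regular solution is an assumption.

Section \ref{section-p} collects auxiliary estimates, and Section \ref{section-b} constructs the corrector. Consistency, energy, and duality estimates occupy Sections \ref{section-c}, \ref{section-E}, and \ref{section-d}. Both theorems are proved in Section \ref{section-r}.

The constants $C,c>0$ may depend on the exact solution, the data, and the fixed parameters above, but never on $h$, $\tau$, or a time index. We always take $h$ small. In both (RK) and (U) we have $\tau/8\le\tau_n\le\tau\le Ch^2$, so $A_n$ and $L_n$ are uniformly bounded.

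\section{Preliminaries}\label{section-p}

A field $v$ is identified with the pair $(v,0)$. On pairs we set $A_n(v,\zeta)=(A_nv,0)$ and $L_n=I+\frac12A_n$. A pair is {\it solenoidal} if its field has zero divergence, or zero discrete divergence for a grid field. We write $\|\bv\|_1=\|\bv\|+\|\nabla v\|$, with $\nabla_h$ in place of $\nabla$ for grid fields. Let
$$
\Gamma_X=\bigcup_i(X_i+S_i),\qquad \|\bv\|_{2,X}=\|\bv\|_1+\|\nabla^2v\|_{L^2(\T\setminus\Gamma_X)},\qquad \cC_X\bv=J_Xv-Z\zeta .
$$
All configurations are admissible. The symbol $\Sigma$ denotes the set of points within distance $Ch$ of $\Gamma_X$, where $C$ may be enlarged from one occurrence to the next. The trace inequality on concentric spheres gives
\begin{equation}\label{layer}
\|G\|_{L^2(\Sigma)}\le C\sqrt h\,\|G\|_{H^1(\T\setminus\Gamma_X)}.
\end{equation}

A {\it local average} of $G$ at $x$ is a number $\int kG$, where $|k|\le Ch^{-d}$, $\int k=1$, and $k$ is supported in $B(x,Ch)$. Suppose that each nodal value of a grid function $G_h$ is a local average of $G$ at that node. Then \eqref{layer} and Poincar\'e's inequality on balls of radius $Ch$ yield
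\begin{equation}\label{average}
h^{-1/2}\|G_h-G\|_{L^2(\Sigma)}+h^{-1}\|G_h-G\|_{L^2(\T\setminus\Sigma)}\le C\|G\|_{H^1(\T\setminus\Gamma_X)}.
\end{equation}

We pass between functions and grid functions with the B-splines $\varphi_1=1_{[-1/2,1/2]}$, $\varphi_{j+1}=\varphi_j*\varphi_1$. Define
$$
\aligned
(\Pi w)_\alpha(x)&=h^{-d}\int w_\alpha(y)\,\varphi_1\Big(\frac{y_\alpha-x_\alpha}h\Big)\prod_{\beta\ne\alpha}\varphi_2\Big(\frac{y_\beta-x_\beta}h\Big)\,dy,\\
(Ev)_\alpha(y)&=\sum_xv_\alpha(x)\,\varphi_3\Big(\frac{y_\alpha-x_\alpha}h\Big)\prod_{\beta\ne\alpha}\varphi_2\Big(\frac{y_\beta-x_\beta}h\Big),
\endaligned
$$
and $E(v,\zeta)=(Ev,\zeta)$.

\begin{lemma}\label{lemma-transfer}
The operators $\Pi$ and $E$ are local, bounded in every $L^p$ and in $\|\cdot\|_1$, and preserve solenoidal fields. The operator $\Pi$ is exact on affine fields. The values of $D_\beta(\Pi w)_\alpha$ are local averages of $\partial_\beta w_\alpha$. For every matrix field $G$,
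\begin{equation}\label{E-dual}
(\nabla Ev,G)=(\nabla_hv,G_h),
\end{equation}
where the values of $G_h$ are local averages of $G$. Moreover,
\begin{gather}
\|Ev-v\|+\|\Pi^*v-v\|\le Ch\|\nabla_hv\|,\label{E-app}\\
\|v\|_{L^6}+h^{-1/2}\|v\|_{L^2(\Sigma)}\le C\|v\|_1.\label{Sobolev}
\end{gather}
\end{lemma}

\begin{proof}
We use $\varphi_{j+1}'(s)=\varphi_j(s+\frac12)-\varphi_j(s-\frac12)$. It shows that $D_\beta(\Pi w)_\alpha$ is the average of $\partial_\beta w_\alpha$ with the spline index in direction $\beta$ raised by one. It also shows that $\partial_\beta(Ev)_\alpha$ is the spline with coefficients $D_\beta v_\alpha$ and that index lowered by one. This gives the bounds and \eqref{E-dual}. For $\beta=\alpha$ both kernels become $\prod\varphi_2$, which does not depend on $\alpha$, so zero divergence is preserved.

The splines are even and their integer translates sum to one. This gives exactness on affine fields and \eqref{E-app}. Finally, \eqref{Sobolev} follows from the Sobolev inequality and \eqref{layer} for $Ev$, together with \eqref{E-app} and the inverse inequality $\|Ev-v\|_{L^6}\le Ch^{-1}\|Ev-v\|$.
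\end{proof}

For $\bw=(w,\zeta)$ we measure the failure of the no-slip condition by
$$
\slip_X(\bw)=\sum_i\Big\{\|w(X_i+\cdot)-\zeta_i\|_{L^2(S_i)}+\|w(X_i+\cdot)-\zeta_i\|_{L^2(K_i,dy)}\Big\}.
$$
The second norm vanishes in the surface case.

\begin{lemma}\label{lemma-slip}
If $|X-Y|\le h$, then every grid pair $\bv$ satisfies
\begin{equation}\label{slip}
\slip_Y(E\bv)\le C\big\{h^{-1/2}|\cC_X\bv|+\sqrt h\,\|\nabla_hv\|_{L^2(\Sigma)}+h\|\bv\|_1\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $y\in K_i$, $|y_l-y|\le c_0h$, and $B_y=B(Y_i+y,Ch)$. Each component of $Ev(Y_i+y)$ and of $(J_Xv)_l$ is a combination of nodal values in $B_y$, with bounded coefficients that sum to one. The two vectors therefore differ by at most $Ch^{1-d/2}\|\nabla_hv\|_{L^2(B_y)}$. Averaging over these $l$ and using \eqref{markers}, we find
$$
|Ev(Y_i+y)-\zeta_i(y)|^2\le Ch^{-d}\sum_{|y_l-y|\le c_0h}\Delta V_l|(\cC_X\bv)_l|^2+Ch^{2-d}\|\nabla_hv\|^2_{L^2(B_y)}+Ch^2|\zeta|^2.
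$$
Integration over $S_i$ and over $K_i$ gives \eqref{slip}.
\end{proof}

We use the classical regularity estimate for the Stokes system in a smooth bounded connected domain $O$ \cite[Chapter I, \S2]{Temam}. A weak solution with force $y\in L^2(O)$ and boundary values in $H^{3/2}(\partial O)$ has a pressure $p$ for which
\begin{equation}\label{Cattabriga}
\|z\|_{H^2(O)}+\|p\|_{H^1(O)}\le C\big\{\|y\|_{L^2(O)}+\|z\|_{H^{3/2}(\partial O)}\big\}.
\end{equation}
By localization it holds for the components of $\T\setminus\Gamma_X$. The constant is uniform in $X$, since these components form a compact family of smooth domains.

\begin{lemma}\label{lemma-Stokes}
Let $\bz\in\cV(X)$ and $\by\in\mathcal H$ satisfy $\nu(\nabla z,\nabla w)=(\by,\bw)$ for all $\bw\in\cV(X)$. Then $\|\bz\|_{2,X}\le C(\|\by\|+\|\bz\|)$, and for every solenoidal $\bw\in H^1\times\mathcal R$,
\begin{equation}\label{Stokes}
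|\nu(\nabla z,\nabla w)-(\by,\bw)|\le C(\|\by\|+\|\bz\|)\slip_X(\bw).
\end{equation}
\end{lemma}

\begin{proof}
Let $K=\bigcup_i(X_i+K_i)$. On each component of $\T\setminus K$, the field $z$ solves the Stokes system with rigid boundary values, so \eqref{Cattabriga} applies. In the volume case $z$ is affine on each ball, and we put $p=0$ there. This proves the first assertion.

Let $\lambda$ be the jump of $(\nu\nabla z-pI)n$ across $\Gamma_X$. Its $L^2(\Gamma_X)$ norm is at most $C(\|\by\|+\|\bz\|)$. Integration by parts gives, for solenoidal $w$,
\begin{equation}\label{jump}
\nu(\nabla z,\nabla w)-(y,w)=\int_{\Gamma_X}\lambda\cdot w-\int_Ky\cdot w\,dx .
\end{equation}
Given $\bw=(w,\zeta)$, choose $\bw_0=(w_0,\zeta)\in\cV(X)$ by cutting off stream functions or vector potentials of the rigid fields. The left side of \eqref{Stokes} does not change when $\bw$ is replaced by $(w-w_0,0)$. Now apply \eqref{jump} to $w-w_0$.
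\end{proof}

Finally, we need to move fields between nearby configurations. Fix smooth functions $\psi_i$, supported in $B(0,r_i+2r_0)$ and equal to $1$ on $B(0,r_i+r_0)$. For small $|X-Y|$ the map
$$
\Phi(x)=x+\sum_i\psi_i(x-X_i)(Y_i-X_i)
$$
is a diffeomorphism of $\T$. Define the Piola transform
$$
P_{X,Y}v=\Big(\frac{(\nabla\Phi)v}{\det\nabla\Phi}\Big)\circ\Phi^{-1},\qquad P_{X,Y}(v,\zeta)=(P_{X,Y}v,\zeta).
$$

\begin{lemma}\label{lemma-P}
The map $P=P_{X,Y}$ is a bijection on solenoidal pairs and maps $\cV(X)$ onto $\cV(Y)$. It satisfies $Pv(Y_i+y)=v(X_i+y)$ for $|y|\le r_i+r_0$, and
\begin{equation}\label{P}
\aligned
\|Pv-v\|&\le C|X-Y|\,\|v\|_1,\\
|(Pv,Pw)-(v,w)|&\le C|X-Y|\,\|v\|\|w\|,\\
|(\nabla Pv,\nabla Pw)-(\nabla v,\nabla w)|&\le C|X-Y|\,\|v\|_1\|w\|_1.
\endaligned
\end{equation}
\end{lemma}

\begin{proof}
The Piola identity reads $(\dv Pv)\circ\Phi=\dv v/\det\nabla\Phi$, and $\Phi$ is a translation near each ball. Since $\|\Phi-\mathrm{id}\|_{C^3}\le C|X-Y|$, the last two estimates follow by changing variables. For the first, we also integrate $\nabla v$ along the diffeomorphisms $\mathrm{id}+s(\Phi-\mathrm{id})$, $0\le s\le1$.
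\end{proof}

\section{Boundary layer correctors}\label{section-b}

In this section we construct an interpolant that satisfies both discrete constraints exactly. Let $\chi(r)=\chi_0((r-r_i)/(c_1h))$, where $\chi_0\in C_0^\infty(-2,2)$ equals $1$ on $[-1,1]$ and $c_1$ is a large fixed constant. For $\bz=(z,\zeta)$ put $w(y)=z(X_i+y)-\zeta_i(y)$. In polar coordinates $y=r\omega$, write $w=w_n\omega+w_{\tan}$, with $w_{\tan}\cdot\omega=0$. Near the $i$th sphere define
\begin{equation}\label{Psi}
\Psi_X\bz\,(X_i+r\omega)=\chi(r)w(r\omega)+\chi'(r)r^{2-d}\int_{r_i}^rs^{d-2}w_{\tan}(s\omega)\,ds .
\end{equation}
Outside the layers $\Sigma_i=\{|r-r_i|<2c_1h\}$ we set $\Psi_X\bz=0$.

\begin{lemma}\label{lemma-Psi}
Let $p=2$ or $\infty$. Then $\|\Psi_X\bz\|_{L^p(\Sigma_i)}\le C\|w\|_{L^p(\Sigma_i)}$. If $\bz\in\cV(X)$, then $\dv\Psi_X\bz=0$ and
\begin{equation}\label{Psi-1}
h^{-1}\|\Psi_X\bz\|_{L^p(\Sigma_i)}+\|\nabla\Psi_X\bz\|_{L^p(\Sigma_i)}\le C\|\nabla w\|_{L^p(\Sigma_i)}.
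\end{equation}
\end{lemma}

\begin{proof}
The first bound holds because $|\chi'|\le C/h$ and the integral is over an interval of length at most $Ch$. Differentiating \eqref{Psi}, we obtain in the same way
$$
\|\nabla\Psi_X\bz\|_{L^p(\Sigma_i)}\le C\|\nabla w\|_{L^p(\Sigma_i)}+Ch^{-1}\|w\|_{L^p(\Sigma_i)}.
$$
If $\bz\in\cV(X)$, then $w=0$ on $S_i$. Hence $\|w\|_{L^p(\Sigma_i)}\le Ch\|\nabla w\|_{L^p(\Sigma_i)}$, and \eqref{Psi-1} follows. Let $\dv_\omega$ be the divergence on the unit sphere. Integrating $\dv w=0$ along rays gives
$$
r^{d-1}w_n(r\omega)=-\dv_\omega\int_{r_i}^rs^{d-2}w_{\tan}(s\omega)\,ds .
$$
Thus the second term in \eqref{Psi} has divergence $-\chi'w_n$, while the first has divergence $\chi'w_n$.
\end{proof}

\begin{thm}\label{theorem-I}
For $\bz=(z,\zeta)\in\cV(X)$, let $\bz_h=I_X\bz=(\Pi(z-\Psi_X\bz),\zeta)$. Then
\begin{equation}\label{I-0}
\dv_hz_h=0,\qquad\cC_X\bz_h=0,\qquad\|\bz_h\|\le C\|\bz\|,\qquad\|\bz_h\|_1\le C\|\bz\|_1,
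\end{equation}
and for every grid pair $\bv$,
\begin{align}
|(\bz_h,\bv)-(\bz,E\bv)|&\le C\sqrt h\,\|\bz\|\|\bv\|_1,\label{I-1}\\
|(\nabla_hz_h,\nabla_hv)-(\nabla z,\nabla Ev)|&\le C\|\bz\|_{2,X}\big\{\sqrt h\,\|\nabla_hv\|_{L^2(\Sigma)}+h\|\nabla_hv\|\big\},\label{I-2}\\
h^{-1/2}\|\nabla_hz_h\|_{L^2(\Sigma)}+\sqrt h\,\|\Delta_hz_h\|&\le C\|\bz\|_{2,X}.\label{I-3}
\end{align}
\end{thm}

\begin{proof}
The field $z-\Psi_X\bz$ is solenoidal, and it equals $\zeta_i(x-X_i)$ within distance $c_1h$ of $X_i+K_i$. Both $\Pi$ and $J_X$ are local and exact on affine fields. Hence $\cC_X\bz_h=0$ if $c_1$ is large. The rest of \eqref{I-0} follows from Lemmas \ref{lemma-transfer} and \ref{lemma-Psi}.

The left side of \eqref{I-1} is at most $\|z\|\|\Pi^*v-Ev\|+C\|\Psi_X\bz\|\|v\|_{L^2(\Sigma)}$, and we apply \eqref{E-app} and \eqref{Sobolev}.

By \eqref{Psi-1} and \eqref{layer}, the function $\nabla_h\Pi\Psi_X\bz$ has norm at most $C\sqrt h\,\|\bz\|_{2,X}$, and it is supported in $\Sigma$. This bounds the contribution of the corrector to \eqref{I-2} and \eqref{I-3}. For the contribution of $\Pi z$, use \eqref{E-dual}, \eqref{average}, and \eqref{layer} with $G=\nabla z$. Note here that $hD_\beta D_\beta(\Pi z)_\alpha$ is a difference of two local averages of $\partial_\beta z_\alpha$.
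\end{proof}

\section{Consistency estimates}\label{section-c}

Let $X(t)$ be the piecewise linear interpolant of the computed centers, and let $\e(t)=X(t)-a(t)$. As long as $\e$ is small, define
$$
\bU(t)=P_{a(t),X(t)}\bu(t),\qquad \overline\bu(t)=I_{X(t)}\bU(t),\qquad\overline\bu^n=\overline\bu(t_n).
$$
The field $U(t)$ is uniformly Lipschitz in $x$, so $\overline u$ and $\nabla_h\overline u$ are bounded by Lemma \ref{lemma-Psi}. Put
$$
\be^n=\bu^n-\overline\bu^n,\qquad\pi^n=\tau_{n-1}\nabla_hp^n,\qquad\cC_n=\cC_{X^n},
$$
where $\tau_{-1}=\tau_2$. The pairs $\be^n$ are solenoidal, and $\|\be^0\|+\|\pi^0\|\le Ch$.

In Sections \ref{section-c}--\ref{section-d} we fix $m\ge1$ with $t_m\le T$ and make the induction hypothesis
\begin{equation}\label{H}
|\e(t_n)|+\|\be^n\|+\|\pi^n\|\le h^{3/4}\qquad\text{ for }0\le n<m .
\end{equation}

We first check that the definitions above make sense up to $t_m$. Apply $\|J_X\|\le1$ to a field that is a constant unit vector near the markers and zero elsewhere. This bounds the total marker weight by $C$, and by $Ch$ in the surface case. Hence
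\begin{equation}\label{Z}
\|Z\|\le C,\qquad\text{and }\ \|Z\|\le C\sqrt h\ \text{ in the surface case}.
\end{equation}
For $n<m$, \eqref{H} and an inverse inequality give $\|u^n\|_{L^4}\le C$. The predictor in step $n$ thus satisfies $\|\widetilde u\|\le C$. We have $I\le Q\le qI$, and the implicit forcing rule is equivalent to
$$
(Q^{-1}+ZZ^*)\tau_nF^n=Z(\xi^n+\tau_ng)-J\widetilde u .
$$
So either rule determines $F^n$, with $\tau_n|F^n|\le C$, and $|\xi^m|\le C$. It follows that $|X'|\le C$ and $|\e|\le Ch^{3/4}$ on $[0,t_m]$. In particular, $X(t)$ is admissible there.

The particle part of $\be^n$ is $\xi^n-\xi(t_n)$. Therefore, for $n<m$,
\begin{equation}\label{eps}
|\e'(t)|\le C(\tau+\|\be^n\|+\|\be^{n+1}\|)\qquad\text{ on }(t_n,t_{n+1}).
\end{equation}
We abbreviate $\ell_n=|\e(t_n)|+\|\be^n\|+\|\be^{n+1}\|$.

\begin{lemma}\label{lemma-U}
The field $U$ is uniformly Lipschitz on $\T\times[0,t_m]$, and $\|\bU(t)\|_{2,X(t)}\le C$. For a.e.\ $t$ and all solenoidal $\bw$,
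\begin{equation}\label{U}
|(\partial_t\bU-\bff,\bw)+(\nu\nabla U-U\otimes U,\nabla w)|\le C\big\{\slip_{X(t)}(\bw)+(|\e|+|\e'|)\|\bw\|_1\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lemma-Stokes} applies to $\bu(t)$ with $\by=\bff-\partial_t\bu-u\cdot\nabla u$. It gives $\|\bu(t)\|_{2,a(t)}\le C$ for a.e.\ $t$, and then for all $t$ by lower semicontinuity. The diffeomorphism defining $P=P_{a(t),X(t)}$ satisfies
$$
\|\Phi-\mathrm{id}\|_{C^3}\le C|\e|,\qquad\|\partial_t\Phi\|_{C^1}\le C(|\e|+|\e'|).
$$
The first two assertions follow from the chain rule, which also gives
$$
\|U-u\|_{L^\infty}\le C|\e|,\qquad\|\partial_tU-P\partial_tu\|_{L^\infty}\le C(|\e|+|\e'|).
$$
Let $\widehat\bw=P^{-1}\bw$. By these bounds, \eqref{P}, and $(u\otimes u,\nabla w)=-(u\cdot\nabla u,w)$, the expression on the left of \eqref{U} differs from $\nu(\nabla u,\nabla\widehat w)-(\by,\widehat\bw)$ by at most $C(|\e|+|\e'|)\|\bw\|_1$. Since $\slip_{a(t)}(\widehat\bw)=\slip_{X(t)}(\bw)$, the estimate \eqref{Stokes} finishes the proof.
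\end{proof}

With $\bff^n=(f^n,g)$, define the residual
$$
R^n=\tau_n^{-1}L_n(\overline\bu^{n+1}-\overline\bu^n)-\nu\Delta_h\overline u^n+(1+\beta_n)\cN(\overline u^n)-\beta_n\cN(\overline u^{n-1})-\bff^n .
$$

\begin{thm}\label{theorem-R}
Assume \eqref{H}. For $n<m$ we have $\|\overline\bu^{n+1}-\overline\bu^n\|\le C\tau$ and $\|R^n\|\le Ch^{-1/2}$. For every solenoidal grid pair $\bv$,
\begin{equation}\label{R}
|(R^n,\bv)|\le C\big\{h^{-1/2}|\cC_n\bv|+\sqrt h\,\|\nabla_hv\|_{L^2(\Sigma)}+(h+\ell_n)\|\bv\|_1\big\},
\end{equation}
where $\Sigma$ is the layer around $\Gamma_{X^n}$.
\end{thm}

\begin{proof}
Write $\Psi=\Psi_{X(t)}\bU(t)$. The function $w=U(X_i(t)+y,t)-\xi_i(t)(y)$ in \eqref{Psi} is uniformly Lipschitz in $(y,t)$. Apply Lemma \ref{lemma-Psi} with $p=\infty$ to $w$, and its first bound to $\partial_tw$. Since $|X'|\le C$, we get
\begin{equation}\label{Psi-t}
h^{-1}|\Psi|+|\nabla\Psi|+|\partial_t\Psi|\le C .
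\end{equation}
Hence $\partial_t\overline\bu$ is bounded. The bound for $\|R^n\|$ now follows from \eqref{I-3}.

For $t\in[t_n,t_{n+1}]$ we have $\|\nabla_h(\overline u(t)-\overline u^n)\|\le C\tau/h\le Ch$. Thus, up to an error $Ch\|\bv\|_1$, the number $(R^n,\bv)$ is the mean over this interval of
$$
(\partial_t\overline\bu-\bff^n,\bv)+\nu(\nabla_h\overline u(t),\nabla_hv)+(\cN(\overline u(t)),v).
$$
We compare each term with its counterpart in \eqref{U} for $\bw=E\bv$. By \eqref{E-app}, \eqref{Psi-t}, and \eqref{Sobolev},
$$
|(\partial_t\overline\bu-\bff^n,\bv)-(\partial_t\bU-\bff,E\bv)|\le Ch\|\bv\|_1+C\sqrt h\,\|v\|_{L^2(\Sigma)}\le Ch\|\bv\|_1 .
$$
The viscous terms are compared by \eqref{I-2}. Finally, $M_\alpha\overline u_\beta\,M_\beta\overline u_\alpha=U_\alpha U_\beta+O(h)$ at every node. Summation by parts and \eqref{E-dual} then give
$$
|(\cN(\overline u),v)+(U\otimes U,\nabla Ev)|\le Ch\|\nabla_hv\| .
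$$
Since $|X(t)-X^n|\le C\tau\le h$, we obtain \eqref{R} from \eqref{U}, \eqref{slip}, and \eqref{eps}.
\end{proof}

\section{Energy estimates}\label{section-E}

Let $\bd^n=\be^{n+1}-\be^n$. On the torus all the difference operators commute. Eliminating $u^*$ and $\phi$ from \eqref{scheme}, we obtain the error equation
\begin{equation}\label{error}
L_n\bd^n+A_n\be^n+\pi^{n+1}=\tau_n\cC_n^*F^n-\tau_nG^n .
\end{equation}
Here
$$
G^n=R^n+(1+\beta_n)\mathcal M^n-\beta_n\mathcal M^{n-1},\qquad\mathcal M^n=\cN(u^n)-\cN(\overline u^n),\qquad\mathcal M^{-1}=0 .
$$
Since $\overline u^n$ is bounded, summation by parts gives
\begin{equation}\label{M}
|(\mathcal M^n,v)|\le C\theta_n\|\nabla_hv\|,\qquad\theta_n=\|e^n\|+\|e^n\|_{L^4}^2,\qquad\theta_{-1}=0 .
\end{equation}
Define the dissipation
$$
\cD_n=\|\bd^n\|^2+\tau\|\nabla_he^n\|^2+\|\pi^n\|^2+\|\pi^{n+1}\|^2+\tau^2|F^n|^2 .
$$

\begin{thm}\label{theorem-E}
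There are quantities $\cE^n$, uniformly comparable to $\|\be^n\|^2+\|\pi^n\|^2$, such that under \eqref{H},
\begin{equation}\label{energy}
\cE^m+c\sum_{n=k}^{m-1}\cD_n\le\cE^k+Ch(h+t_m-t_k)\qquad\text{ for }0\le k\le m .
\end{equation}
Moreover, for $n<m$,
\begin{equation}\label{Ce}
|\cC_n\be^n|\le C(\cD_n^{1/2}+\tau).
\end{equation}
\end{thm}

\begin{proof}
The argument has four steps.

\medskip
\noindent Step 1. {\it The test function.}
The forced velocity before projection is
$$
\widehat u=\widetilde u+\tau_nJ^*F^n=u^n+L_n(u^{n+1}-u^n)+\pi^{n+1}-\lambda_n\pi^n,\qquad\lambda_n=\tau_n/\tau_{n-1}.
$$
For implicit coupling put $\widehat\xi=\xi^{n+1}$ and $H=Q^{-1}-JJ^*$. For explicit coupling put $\widehat\xi=\xi^{n+1}-\tau_ng$ and $H=Q^{-1}-JJ^*-ZZ^*$. In both cases the forcing rule becomes
\begin{equation}\label{rule}
\cC_n(\widehat u,\widehat\xi)=-\tau_nHF^n .
\end{equation}
Since $Q^{-1}-JJ^*=Q^{-1}(I-JJ^*)^q$, it follows from \eqref{markers} and \eqref{Z} that
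\begin{equation}\label{H-bound}
\big(q^{-1}(1-\sigma)^q-Ch\big)I\le H\le I .
\end{equation}
Let $\eta=(\widehat u,\widehat\xi)-\overline\bu^n$. Then $\cC_n\eta=-\tau_nHF^n$ by \eqref{I-0}, and
$$
\eta=\be^n+L_n\bd^n+\pi^{n+1}-\lambda_n\pi^n+\mathbf r,
$$
where $\mathbf r$ is solenoidal and $\|\mathbf r\|\le C\tau$ by Theorem \ref{theorem-R}. In particular $\|\eta-\be^n\|\le C(\cD_n^{1/2}+\tau)$, which proves \eqref{Ce}.

We take the inner product of \eqref{error} with $\eta$. Discrete gradients are orthogonal to solenoidal pairs, so
\begin{equation}\label{identity}
\mathcal Q_1+\mathcal Q_2=-\tau_n(G^n,\eta)-(L_n\bd^n+A_n\be^n,\mathbf r),
\end{equation}
where
$$
\mathcal Q_1=(L_n\bd^n+A_n\be^n,\be^n+L_n\bd^n),\qquad
\mathcal Q_2=(\pi^{n+1},\pi^{n+1}-\lambda_n\pi^n)+\tau_n^2\langle HF^n,F^n\rangle .
$$

\medskip
\noindent Step 2. {\it The velocity terms.}
In case (U) the operators $A=A_n$ and $L=L_n$ do not depend on $n$. With $\cE_1^n=\frac12(L(I+A)\be^n,\be^n)$, expansion gives
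$$
\mathcal Q_1=\cE_1^{n+1}-\cE_1^n+\tfrac12(L\bd^n,\bd^n)+(A\be^n,\be^n).
$$
In case (RK) put $\cE_1^n=\frac12\|\be^n\|^2$. Here $0\le A_n\le4d\nu\tau_nh^{-2}\le2$. Let $x$ and $y$ be the components of $\bd^n$ and $\be^n$ along an eigenvector of $A_n$ with eigenvalue $s$. Their contribution to $\mathcal Q_1-(\cE_1^{n+1}-\cE_1^n)$ is
$$
\big(\tfrac12+s+\tfrac14s^2\big)x^2+\tfrac12s(3+s)xy+sy^2 .
$$
As a quadratic form in $(x,\sqrt s\,y)$, this has determinant $(1+s)(8-s-s^2)/16$, which is positive on $[0,2]$. Thus in both cases
\begin{equation}\label{Q1}
\mathcal Q_1\ge\cE_1^{n+1}-\cE_1^n+c\big(\|\bd^n\|^2+\tau\|\nabla_he^n\|^2\big).
\end{equation}

\medskip
\noindent Step 3. {\it The pressure and the marker force.}
Testing \eqref{error} with $\pi^{n+1}$ gives $\|\pi^{n+1}\|\le\tau_n(\sqrt\sigma|F^n|+\|G^n\|)$. By \eqref{H-bound}, for any fixed $0<\gamma<(1-\sigma)^q/(q\sigma)$,
$$
\tau_n^2\langle HF^n,F^n\rangle\ge c\tau^2|F^n|^2+\gamma\|\pi^{n+1}\|^2-C\tau^2\|G^n\|^2 .
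$$
In case (RK) we may take $\gamma=3/5$. We now choose a positive periodic sequence $\kappa_n$ with
\begin{equation}\label{kappa}
\kappa_{n+1}+\frac{\lambda_n^2}{4\kappa_n}<1+\gamma .
\end{equation}
In case (U) take $\kappa_n=1/2$. In case (RK) we have $(\lambda_0,\lambda_1,\lambda_2)=(\frac85,\frac14,\frac52)$, and we take $(\kappa_0,\kappa_1,\kappa_2)=(\frac12,\frac14,\frac32)$. The left side of \eqref{kappa} then has the values $\frac{153}{100}$, $\frac{25}{16}$, $\frac{37}{24}$, all less than $\frac85$.

By \eqref{kappa} the form $(1+\gamma-\kappa_{n+1})x^2-\lambda_nxy+\kappa_ny^2$ is positive definite. Hence
\begin{equation}\label{Q2}
\mathcal Q_2\ge\kappa_{n+1}\|\pi^{n+1}\|^2-\kappa_n\|\pi^n\|^2+c\big(\|\pi^n\|^2+\|\pi^{n+1}\|^2+\tau^2|F^n|^2\big)-C\tau^2\|G^n\|^2 .
\end{equation}

\medskip
\noindent Step 4. {\it The right-hand side.}
Set $\cE^n=\cE_1^n+\kappa_n\|\pi^n\|^2$. Note that $\|A_n\be^n\|^2\le C\cD_n$. From \eqref{identity}, \eqref{Q1}, \eqref{Q2}, and Young's inequality,
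\begin{equation}\label{step}
\cE^{n+1}-\cE^n+c\cD_n\le\tau|(G^n,\be^n)|+C\tau^2\|G^n\|^2+C\tau^2 .
\end{equation}
By \eqref{H}, $\ell_n\le Ch^{3/4}+\cD_n^{1/2}$ and $\|\be^n\|_1\le h^{3/4}+(\cD_n/\tau)^{1/2}$. Theorem \ref{theorem-R} and \eqref{Ce} show that the contribution of $R^n$ to the right side of \eqref{step} is at most
$$
C\tau h^{-1/2}(\cD_n^{1/2}+\tau)+C\tau(\sqrt h+\cD_n^{1/2})\|\be^n\|_1+C\tau^2h^{-1}\le\tfrac c4\cD_n+C\tau h .
$$
By \eqref{M}, we have $\|\mathcal M^n\|\le C\theta_n/h$. The convection terms therefore contribute at most $\frac c4\cD_n+C\tau(\theta_n^2+\theta_{n-1}^2)$. An inverse inequality, \eqref{Sobolev}, and \eqref{H} give
$$
\|e^n\|_{L^4}^2\le\|e^n\|_{L^3}\|e^n\|_{L^6}\le Ch^{-1/2}\|e^n\|\|e^n\|_1\le Ch^{1/4}\|e^n\|_1 .
$$
Consequently $\tau\theta_n^2\le C\tau h+C\sqrt h\,\tau\|\nabla_he^n\|^2$.

Now sum \eqref{step} over $k\le n<m$. For small $h$ the terms $C\sqrt h\,\tau\|\nabla_he^n\|^2$ with $n\ge k$ are absorbed by the dissipation. If $k\ge1$, there remains $C\sqrt h\,\tau\|\nabla_he^{k-1}\|^2\le C\sqrt h\,\|e^{k-1}\|^2\le Ch^2$. This proves \eqref{energy}.
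\end{proof}

The theorem also applies with any smaller index in place of $m$. Since $\cE^0\le Ch^2$, it gives
\begin{equation}\label{rough}
\max_{n\le m}\cE^n+\sum_{n<m}\cD_n\le Ch .
\end{equation}

\section{Duality estimates}\label{section-d}

Put $\mu_n=h+(h\cD_n/\tau)^{1/2}$. By \eqref{rough}, \eqref{Ce}, and $\tau\le Ch^2$, we have for $n<m$
\begin{equation}\label{mu}
\sqrt h\,\big(\|\be^n\|_1+\|\be^{n+1}\|_1\big)+h^{-1/2}\big(\|\bd^n\|+|\cC_n\be^{n+1}|\big)\le C\mu_n .
\end{equation}
Sums without a stated range are over $0\le n<m$.

\begin{thm}\label{theorem-D}
Assume \eqref{H}, and let $h\le s\le T$. Put $W=\{n<m:t_m-t_n\le s\}$ and $\omega_n=t_m-t_n+s$. Then
\begin{equation}\label{dual}
\Big(\frac1s\sum_{n\in W}\tau_n\|\be^{n+1}\|^2\Big)^{1/2}\le C\Big\{h+\Big(\sum\frac{\tau\mu_n^2}{\omega_n}\Big)^{1/2}+\sum\frac{\tau(\ell_n+\mu_n^2/h)}{\sqrt{\omega_n}}\Big\}.
\end{equation}
\end{thm}

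The dual problem is discrete in time and continuous in space, and it follows the computed particles. Let $\bb^n=\be^{n+1}$ for $n\in W$ and $\bb^n=0$ otherwise. Write $Y^2=\sum\tau_n\|\bb^n\|^2$ and $P^n=P_{X^{n+1},X^n}$. Starting from $\bz^m=0$, the Lax--Milgram theorem defines $\bz^n\in\cV(X^n)$ by
\begin{equation}\label{DP}
(\by^n,\bw)+\nu(\nabla z^n,\nabla w)=(\bb^n,\bw)\quad\text{ for all }\bw\in\cV(X^n),\qquad\by^n=\frac{\bz^n-P^n\bz^{n+1}}{\tau_n}.
\end{equation}
Note that $\by^n\in\cV(X^n)$. Let $\Xi_n=\|\bz^n\|_{2,X^n}+\|\by^n\|+\|\bb^n\|$.

\begin{lemma}\label{lemma-z}
We have
\begin{equation}\label{z}
\max_{n\le m}\big(\|\bz^n\|^2+\omega_n\|\bz^n\|_1^2\big)+\sum\tau\omega_n\Xi_n^2\le CsY^2 .
\end{equation}
\end{lemma}

\begin{proof}
Take $\bw=\bz^n$ in \eqref{DP}. Since $|X^{n+1}-X^n|\le C\tau$, \eqref{P} gives
$$
\|\bz^n\|^2+2\nu\tau_n\|\nabla z^n\|^2\le(1+C\tau)\|\bz^{n+1}\|^2+2\tau_n\|\bb^n\|\|\bz^n\| .
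$$
By Gronwall's inequality,
\begin{equation}\label{z-0}
\max_n\|\bz^n\|^2+\sum\tau\|\bz^n\|_1^2\le C\Big(\sum\tau_n\|\bb^n\|\Big)^2\le CsY^2 .
\end{equation}
Next take $\bw=\by^n$. Using \eqref{P} again, we obtain
$$
\tau_n\|\by^n\|^2+\nu\|\nabla z^n\|^2\le\nu\|\nabla z^{n+1}\|^2+C\tau\|\bz^{n+1}\|_1^2+\tau_n\|\bb^n\|^2 .
$$
Multiply by $\omega_n=\omega_{n+1}+\tau_n$ and sum from any index to $m-1$. Since $\omega_n\le2s$ on $W$, \eqref{z-0} yields
$$
\max_n\omega_n\|\nabla z^n\|^2+\sum\tau\omega_n\|\by^n\|^2\le CsY^2 .
$$
The bound for $\|\bz^n\|_{2,X^n}$ follows from Lemma \ref{lemma-Stokes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-D}]
Write $I_n=I_{X^n}$ and $\bz_h^n=I_n\bz^n$. Then
$$
\bz_h^n-\bz_h^{n+1}=\tau_nI_n\by^n+\mathbf c^n,\qquad\mathbf c^n=(I_nP^n-I_{n+1})\bz^{n+1}.
$$
Near each ball $P^n$ is a translation by $O(\tau)$. So there $\Psi_{X^n}P^n\bz^{n+1}$ is the same translate of $\Psi_{X^{n+1}}\bz^{n+1}$. By \eqref{P} and \eqref{Psi-1}, $\|\mathbf c^n\|\le C\tau\|\bz^{n+1}\|_1$.

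Test \eqref{error} with $\bz_h^n$. By \eqref{I-0}, both the pressure and the marker force drop out. We use $L_n\bd^n+A_n\be^n=\bd^n+A_n\be^{n+1}-\frac12A_n\bd^n$ and sum by parts in $n$. The result is
\begin{equation}\label{sum}
\sum\tau_n\mathcal S_n=(\be^0,\bz_h^0)+\sum\Big\{\tfrac12(\bd^n,A_n\bz_h^n)-(\be^{n+1},\mathbf c^n)-\tau_n(G^n,\bz_h^n)\Big\},
\end{equation}
where $\mathcal S_n=(\be^{n+1},I_n\by^n)+\nu(\nabla_he^{n+1},\nabla_hz_h^n)$.

With errors bounded by $C\mu_n\Xi_n$, we may replace $\mathcal S_n$ successively by
$$
(\by^n,E\be^{n+1})+\nu(\nabla z^n,\nabla Ee^{n+1}),\qquad(\bb^n,E\be^{n+1}),\qquad(\bb^n,\be^{n+1})=\|\bb^n\|^2 .
$$
The first replacement uses \eqref{I-1} and \eqref{I-2}. The second uses \eqref{Stokes} for the problem \eqref{DP}, together with \eqref{slip}. The third uses \eqref{E-app}. In each case the norms of $\be^{n+1}$ are bounded by \eqref{mu}.

On the right side of \eqref{sum}, the estimates \eqref{I-3}, \eqref{mu}, \eqref{R}, and \eqref{M} give
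$$
\aligned
|(\bd^n,A_n\bz_h^n)|&\le C\tau h^{-1/2}\|\bd^n\|\,\Xi_n\le C\tau\mu_n\Xi_n,\\
|(G^n,\bz_h^n)|&\le Ch\,\Xi_n+C(\ell_n+\theta_n+\theta_{n-1})\|\bz^n\|_1 .
\endaligned
$$
Altogether,
$$
Y^2\le Ch\|\bz^0\|+C\sum\tau\mu_n\Xi_n+C\sum\tau(\ell_n+\theta_n+\theta_{n-1})\big(\|\bz^n\|_1+\|\bz^{n+1}\|_1\big).
$$
By \eqref{Sobolev} and \eqref{mu}, $\theta_n\le\ell_n+C\mu_n^2/h$. Consecutive weights $\omega_n$ are comparable. We apply the Cauchy inequality and \eqref{z}, and divide by $\sqrt s\,Y$, to obtain \eqref{dual}.
\end{proof}

\section{Convergence rates}\label{section-r}

We use Theorem \ref{theorem-D} twice, first on the whole time interval and then on a window of length comparable to $h$.

\begin{lemma}\label{lemma-C-1}
Under \eqref{H},
\begin{equation}\label{C-1}
\max_{n\le m}|\e(t_n)|^2+\sum_{n\le m}\tau\|\be^n\|^2\le Ch^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $j\le m$ let $Y_j^2=\sum_{n\le j}\tau\|\be^n\|^2$. By \eqref{eps},
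$$
\max_{n\le j}|\e(t_n)|\le C\tau+C\sum_{n\le j}\tau\|\be^n\| .
$$
By \eqref{rough}, $\sum\tau\mu_n^2\le Ch^2$. Apply \eqref{dual} with $s=T$ and with $j$ in place of $m$. For $k\le j$ we get
$$
Y_j\le Ch+C\sum_{n\le j}\tau\|\be^n\|\le Ch+CY_k+C\sqrt{t_j-t_k}\,Y_j .
$$
Hence $Y_j\le C(h+Y_k)$ whenever $t_j-t_k\le c$. Since $Y_0\le Ch$, a bounded number of such steps gives $Y_m\le Ch$, and \eqref{C-1} follows.
\end{proof}

\begin{lemma}\label{lemma-C-2}
Under \eqref{H}, $\max_{n\le m}\cE^n\le Ch^2|\log h|$.
\end{lemma}

\begin{proof}
Let $\cE_*=\max_{n\le m}\cE^n$, and let $s=\Theta h$, where $\Theta\ge1$ will be fixed below. The constants $C$ in this proof do not depend on $\Theta$.

Split the indices into the blocks on which $2^js\le\omega_n<2^{j+1}s$. There are at most $C|\log h|$ nonempty blocks. By \eqref{energy}, the sum of $\tau\mu_n^2$ over the $j$th block is at most $Ch(\cE_*+2^jsh)$. Therefore
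$$
\sum\frac{\tau\mu_n^2}{\omega_n}\le\frac{C\cE_*}\Theta+Ch^2|\log h|,\qquad
\sum\frac{\tau\mu_n^2}{h\sqrt{\omega_n}}\le\frac{C\cE_*}{\sqrt s}+Ch\le C\Big(\frac{\cE_*}\Theta\Big)^{1/2}+Ch,
$$
where the last step uses $\cE_*\le Ch$. By \eqref{C-1} and the Cauchy inequality, $\sum\tau\ell_n\omega_n^{-1/2}\le Ch|\log h|^{1/2}$. Also, $\sum\tau\|\pi^{n+1}\|^2\le\tau\sum\cD_n\le Ch^3$. Thus \eqref{dual} yields
$$
\frac1s\sum_{n\in W}\tau_n\cE^{n+1}\le Ch^2|\log h|+\frac{C\cE_*}\Theta .
$$

If $t_m\ge s$, then $\sum_{n\in W}\tau_n\ge s/2$, and we average \eqref{energy} over $k=n+1$, $n\in W$. If $t_m<s$, we use \eqref{energy} with $k=0$. In both cases
$$
\cE^m\le Ch^2|\log h|+C\Theta h^2+C\cE_*/\Theta .
$$
The same bound holds for every smaller index in place of $m$. Take the maximum, and fix $\Theta$ so large that the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-theorem-1}]
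For small $h$, \eqref{H} holds with $m=1$. If it holds for some $m$, then Lemmas \ref{lemma-C-1} and \ref{lemma-C-2} give
$$
|\e(t_m)|+\|\be^m\|+\|\pi^m\|\le Ch|\log h|^{1/2},
$$
with $C$ independent of $m$. The right side is at most $h^{3/4}$ for $h<h_0$. By induction, \eqref{rough} and both lemmas hold whenever $t_m\le T$.

By \eqref{Psi-t}, $\|\overline\bu^n-\bu(t_n)\|\le C(h+|\e(t_n)|)\le Ch$. This proves \eqref{main-1} and \eqref{main-2}.

For \eqref{main-3}, note that $\sum_{n\le m}\tau\|\nabla_he^n\|^2\le Ch$ by \eqref{rough}, and that $\|\nabla_h\Pi\Psi\|\le C\sqrt h$ by \eqref{Psi-t}. Since $|\e(t_n)|\le Ch$, we have $\nabla U=(\nabla u)\circ\Phi^{-1}+O(h)$ and $|\Phi-\mathrm{id}|\le Ch$. After a change of variables, the values of $\nabla_h\Pi U$ are therefore local averages of $\nabla u$, up to $O(h)$. By \eqref{average}, $\|\nabla_h\Pi U(t_n)-\nabla u(t_n)\|\le C\sqrt h$, and \eqref{main-3} follows.
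\end{proof}

\begin{proof}[Proof of Theorem \ref{main-theorem-2}]
Let $(a,u,\xi)$ be the solution in the volume case, and let $v$ be the velocity field in the surface case. Write $B_i=B(a_i(t),r_i)$ and $y=x-a_i(t)$. In $B_i$ we have $\Delta u=0$ and
\begin{equation}\label{inside}
\partial_tu+u\cdot\nabla u-f=\Omega_i'y+\big(V_i'-f+\Omega_i^2y\big).
\end{equation}
The expression in parentheses is a gradient.

Suppose that every $\Omega_i$ is constant. A test pair for the surface problem is the sum of a test pair for the volume problem and solenoidal fields in $H_0^1(B_i)$. By \eqref{inside}, $(a,u,\xi)$ also solves the surface problem. The scheme converges to it by Theorem \ref{main-theorem-1}.

Conversely, suppose that $\xi^n$ converges to $\xi$. By Theorem \ref{main-theorem-1} the two solutions have the same particle velocities and centers. So $w=v-u$ vanishes on the spheres and at $t=0$. Its restriction to the exterior of the balls is a test field for both problems. Subtracting the equations and using Gronwall's inequality, we find $w=0$ in the exterior.

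Let $\Omega$ be a constant skew-symmetric matrix. Test both problems with a pair that equals $\Omega y$ in $B_i$ and vanishes on the other balls. Since $\int_{B_i}\nabla w=0$, subtraction gives
$$
\int_{B_i}(\partial_tv+v\cdot\nabla v)\cdot\Omega y\,dx=\int_{B_i}(\partial_tu+u\cdot\nabla u)\cdot\Omega y\,dx .
$$
Both fields transport $B_i$, and both have mean $V_i$ over it. In particular $\int_{B_i}v\cdot\Omega(v-V_i)=0$, and likewise for $u$. By the transport theorem, the two sides are the time derivatives of $\int_{B_i}v\cdot\Omega y$ and $\int_{B_i}u\cdot\Omega y$. Hence $\int_{B_i}w\cdot\Omega y=0$ for all $t$ and $\Omega$, so $w$ is orthogonal in $B_i$ to the right side of \eqref{inside}.

Testing the surface problem with $(w,0)$ now gives
$$
\frac12\frac d{dt}\|w\|^2+\nu\|\nabla w\|^2=-\sum_i\int_{B_i}\Omega_iw\cdot w\,dx=0 .
$$
Thus $v=u$. Finally, test the surface problem with the solenoidal field $\psi(|y|)\Omega_i'y$, where $\psi\in C_0^\infty(0,r_i)$ is nonnegative and not zero. By \eqref{inside}, $\Omega_i'=0$ for a.e.\ $t$.
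\end{proof}

\begin{remark}\label{remark-sigma}
If $\delta_h\ge0$, Jensen's inequality gives
$$
\|J_X\|^2\le\max_i\,\sup_x\sum_l\Delta V_l\,\delta_h(x-y_l),
$$
the sum being over the markers of particle $i$. For quasi-uniform markers with spacing comparable to $h$, any $\sigma\in(0,1)$ is therefore achieved by weights that are a fixed multiple of $h^d$. In the volume case one may take $y_l\in h\mathbb Z^d\cap K_i$ and $\Delta V_l=\sigma h^d$. For the customary surface weights, which fill a shell of thickness $h$, the computations for a disc in \cite{SFKI} give $\|J_X\|^2\approx1/2$ for the three-point kernel and $\approx3/8$ for the four-point kernel. Both values lie below the bound $3/5$ in (RK).
\end{remark}

\begin{remark}
The scaling $\tau=O(h^2)$ reflects a property of the method. In the surface case, \eqref{rule}, \eqref{H-bound}, and \eqref{Z} hold for every time step size. They imply
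$$
h^{-1/2}|\cC_n(\widehat u,\widehat\xi)|\ge c\,\frac{\tau_n}h\,|Z^*F^n|=c\,\frac{\tau_n}h\,\Big|g-\frac{\xi^{n+1}-\xi^n}{\tau_n}\Big| .
$$
The left side is comparable to the root mean square slip of the forced velocity at the markers. As long as the fluid exerts a force of order one on a particle, this slip can be $O(h)$ only if $\tau=O(h^2)$.

The orders $h$ for the velocity field and $\sqrt h$ for its gradient are those of best approximation by piecewise constants when $\nabla u$ jumps across the spheres. We do not prove a lower bound for the error in the particle paths.
\end{remark}

\end{document}
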